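\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[One-forms and half-spaces]{Holomorphic one-forms, half-spaces \\
and a question of Bobadilla-Koll\'ar}
\author{Claude}
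\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a morphism of projective manifolds such that the
pullback of $X$ to the universal cover of $Y$ has the homotopy type of a
finite complex. Liu, Maxim and Wang proved that $f$ is a $\Z$-homology fiber
bundle if $Y$ is an abelian variety, and a $\Q$-homology fiber bundle if $Y$
is aspherical with ample cotangent bundle. We give a simpler proof. For
abelian varieties it rests on the flow of a vector field and on basic
properties of compactly supported cohomology, and it uses neither perverse
sheaves nor generic vanishing. For ample cotangent bundles, the Cartan-Leray
spectral sequence takes the place of the Mellin transformation.
\end{abstract}

\maketitle

\section{Introduction}

A connected manifold is \emph{aspherical} when its universal cover is
contractible. Among projective manifolds, the basic examples are abelian
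varieties, which are covered by $\C^d$, and compact quotients of the ball.
Following work of Koll\'ar and Pardon \cite{KP}, Bobadilla and Koll\'ar
\cite{BK} asked whether a map to such a manifold can be recognized as a
fibration by looking at the induced covering space. The homological form of
their question uses the following notion.

\begin{defn}[\cite{BK}]
Let $R$ be a commutative ring. A proper holomorphic map $f\colon X\to Y$ is an
\emph{$R$-homology fiber bundle} if $Y$ is covered by open sets $U$ such that
$H_*(f^{-1}(y),R)\to H_*(f^{-1}(U),R)$ is bijective for all $y\in U$.
\end{defn}

We write $\pi\colon\tY\to Y$ for the universal cover and put
$\tX=X\times_Y\tY$, with projections $p\colon\tX\to X$ and
$\tf\colon\tX\to\tY$.

\begin{question}[{cf.\ \cite[Question 4.2]{BK}}]
Let $f\colon X\to Y$ be a morphism of projective manifolds, with $Y$
aspherical. If $\tX$ has the homotopy type of a finite CW complex, must $f$ be
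a $\Z$-homology fiber bundle, or at least a $\Q$-homology fiber bundle?
\end{question}

These are known as the integral and the rational Bobadilla-Koll\'ar questions.
The purpose of this paper is to give a simpler proof of the following theorem
of Liu, Maxim and Wang (see Theorems \ref{thm_rational} and
\ref{thm_integral}).

\begin{thm}[{\cite[Theorem 1.6]{LMW}}]\label{thm_main}
Let $f\colon X\to Y$ be a morphism of projective manifolds such that $\tX$ has
the homotopy type of a finite CW complex.
\begin{enumerate}
\item If $Y$ is aspherical and has ample cotangent bundle, then $f$ is a
$\Q$-homology fiber bundle.
\item If $Y$ is an abelian variety, then $f$ is a $\Z$-homology fiber bundle.
\end{enumerate}
\end{thm}

Earlier special cases are due to Koll\'ar and Pardon \cite{KP}. Related
results on maps to abelian varieties, based on constructible complexes, appear
in \cite{DHL,SY}, and \cite{CKSW2} contains a direct argument when the base is
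a curve. By \cite{CKSW1}, the map in (2) need not be a submersion, even when
$Y$ is an elliptic curve.

Most of the work in \cite{LMW} goes into (2). There, the statement over $\Z$
is reduced to one over every field, and an induction reduces this to the
nonvanishing of a Mellin transform. A second induction leads to simple abelian
varieties, where one applies the generic vanishing theorem for perverse
sheaves \cite{BSS} and a positivity theorem for their Euler characteristics
\cite{KW}.

Our proof of (2) uses none of these steps. It takes place on the manifold
$\tX$, with integer coefficients throughout. Here $\tY$ is a vector space, and
the main point is that \emph{the preimage in $\tX$ of a closed real half-space
has no compactly supported cohomology}. In Section \ref{sec_sublevel} we
deduce from the finiteness hypothesis that a class over a half-space is zero
if it extends over a much larger half-space. In Section \ref{sec_forms} we cut
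the preimage of the half-space into slices, each the preimage of a ray under a
holomorphic function. If the direction of the rays is general, then every
class on a slice extends as far as we like, and so it is zero. In Section
\ref{sec_answers} we pass from half-spaces to balls, and from balls to fibers.

Several ideas in this argument have precedents. Lemma \ref{lem_dies} is a
version of an argument familiar from Novikov homology and from the theory of
Bieri and Renz \cite{BR}. Transporting the fibers of the primitive of a
holomorphic one-form along a vector field, as in Lemma \ref{lem_flow}, goes
back to Simpson \cite{Si}. The choice of a general direction is suggested by
the Morse-Novikov theory of holomorphic one-forms, where a general phase makes
the cohomology split into local contributions; see Kontsevich and Soibelman
\cite{KSo}. The passage from half-spaces to balls imitates the inversion of
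the Fourier-Sato transformation \cite[Section 3.7]{KS}. We prove directly
everything that we take from these sources.

The simplification of (1) is more modest. As in \cite{LMW}, we use the
decomposition theorem, the index theorem and the positivity of ample bundles.
In Section \ref{sec_perverse} we replace the nonabelian Mellin transformation,
and the lemmas built on it, by one corner of the Cartan-Leray spectral
sequence.

\medskip

Throughout, $X$ and $Y$ are connected, while $\tX$ need not be. Homology and
cohomology have integer coefficients unless others are displayed.

\section{Compactly supported cohomology of sublevel sets}\label{sec_sublevel}

In this section we list the facts about compactly supported cohomology that we
need, and we draw the only consequence of the finiteness hypothesis that is
used for abelian varieties.

All spaces are locally compact and Hausdorff, and $H_c^*$ denotes sheaf
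cohomology with compact supports.

\begin{defn}
A space $W$ is \emph{$c$-acyclic} if $H_c^k(W)=0$ for all $k$.
\end{defn}

For example, the empty set and the interval $[0,1)$ are $c$-acyclic. The
following facts are standard; see \cite[Chapters II--IV]{Br} and
\cite[Section 3.3]{Ha}.

\begin{itemize}
\item[(C1)] For $Z\subset W$ closed, extension by zero and restriction form an
exact sequence
\[
\cdots\to H_c^k(W\setminus Z)\to H_c^k(W)\to H_c^k(Z)\to
H_c^{k+1}(W\setminus Z)\to\cdots .
\]
\item[(C2)] If $Z_1\supset Z_2\supset\cdots$ are closed subsets of $W$, then
$\varinjlim H_c^k(Z_i)\cong H_c^k(\bigcap_i Z_i)$.
\item[(C3)] Let $q\colon W\to W'$ be continuous. If all fibers of $q$ are
$c$-acyclic, then so is $W$. If $q$ is proper and surjective with contractible
fibers, then $H_c^*(W)\cong H_c^*(W')$. (Both follow from the Leray spectral
sequence, as $(R^kq_!\Z)_w=H_c^k(q^{-1}(w))$.)
\item[(C4)] For a locally finite simplicial complex, $H_c^*$ is computed by
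finitely supported simplicial cochains, compatibly with restriction to
subcomplexes.
\item[(C5)] For an oriented manifold $W$ of real dimension $m$, Poincar\'e
duality $H_c^k(W)\cong H_{m-k}(W)$ is compatible with inclusions of open
subsets.
\end{itemize}

Until the end of Section \ref{sec_forms}, we fix a holomorphic map
$f\colon X\to Y$ from a compact complex manifold to a compact complex torus
$Y=V/\Lambda$, and \emph{we assume that $H_*(\tX)$ is a finitely generated
abelian group}. The map $\tf\colon\tX\to V$ is proper and
$\Lambda$-equivariant.

\begin{lemma}\label{lem_dies}
Let $\xi\colon V\to\R$ be a nonzero real linear form, and put
$W_a=\{\xi\circ\tf\leq a\}\subset\tX$. For every $a\in\R$ there is $a'>a$ such
that the restriction $H_c^*(W_{a'})\to H_c^*(W_a)$ is zero.
\end{lemma}

\begin{proof}
Lift a finite triangulation of $X$ to $\tX$. Call the maximum of $\xi\circ\tf$
on a simplex its \emph{height}, and let $K_a$ be the subcomplex of simplices
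of height at most $a$. Translation by a lattice vector changes $\xi\circ\tf$
by a constant, and there are finitely many orbits of simplices. Hence there is
$\delta>0$ with $K_a\subset W_a\subset K_{a+\delta}$ for all $a$, and it
suffices to prove the lemma with $K_a$ in place of $W_a$.

Let $(C,\partial)$ be the complex of finitely supported cochains on $\tX$. It
is a bounded complex of free $\Z[\Lambda]$-modules of finite rank. The
cochains supported on simplices of height greater than $a$ form a subcomplex
$C_a$, and $H^*(C/C_a)=H_c^*(K_a)$ by (C4).

Let $T$ be the translation by a lattice vector on which $\xi$ is positive. By
(C5), the abelian group $H^*(C)$ is finitely generated. The Cayley-Hamilton
theorem, applied to $T^{-1}$, shows that it is annihilated by some
$u\in 1+T\,\Z[T]$. Thus $C[u^{-1}]$ is a bounded exact complex of free
$\Z[\Lambda][u^{-1}]$-modules, so it has a contracting homotopy. Clearing
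denominators gives an integer $m\geq0$ and a $\Z[\Lambda]$-linear map
$s\colon C\to C$ of degree $-1$ with
\[
u^m=\partial s+s\partial .
\]
Since $s$ is equivariant and there are finitely many orbits of simplices, $s$
lowers heights by a bounded amount: there is $c>0$ with
$s(C_{a+c})\subset C_a$ for all $a$.

Represent a class of $H_c^*(K_{a+c})$ by $z\in C$ with
$\partial z\in C_{a+c}$. Then $u^mz\equiv\partial sz$ modulo $C_a$, so $u^m$
kills the class of $z$ in $H^*(C/C_a)$. Now $T$ raises all heights by the same
positive amount, so it acts on $C/C_a$ and is locally nilpotent there. The same
holds for $1-u$, and therefore $u$ is an automorphism of the complex $C/C_a$.
Hence the class of $z$ in $H_c^*(K_a)$ is zero.
\end{proof}

\section{Holomorphic one-forms and half-spaces}\label{sec_forms}

In this section we show that the sets $W_a$ are $c$-acyclic. Fix a nonzero
complex linear form $\ell\colon V\to\C$, and put
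\[
h=\ell\circ\tf\colon\tX\to\C .
\]
Then $dh=p^*\omega$ for a closed holomorphic one-form $\omega$ on $X$. In
general $h$ is not proper, and its critical values may be dense. The
compactness of $X$ nevertheless gives a substitute for Ehresmann's theorem.

\begin{lemma}\label{lem_flow}
There is a countable set $\Sigma\subset\C$ such that $h^{-1}(J)$ is
$c$-acyclic for every closed ray or half-open line segment $J\subset\C$
disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be the zero set of $\omega$. A local primitive of $\omega$ is
locally constant on $Z$, because it is constant on the smooth locus of each
local irreducible component of $Z$. So at each point of $Z$ there is a unique
germ of a primitive that vanishes on $Z$. As $Z$ is compact, these germs glue
to a function $g$ on an open neighborhood $N$ of $Z$, with $dg=\omega$ and
$g|_Z=0$. The function $h-g\circ p$ is locally constant on $p^{-1}(N)$, which
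has countably many components. Let $\Sigma$ be its set of values. Note that
$h(p^{-1}(Z))\subset\Sigma$.

Write $J=\{z_0+te : 0\leq t<t_1\}$, where $e\in\C^*$ and $0<t_1\leq\infty$.
For $x\notin Z$ the map $\omega\colon T_xX\to\C$ is surjective, so a partition
of unity gives a smooth real vector field $v$ on $X\setminus Z$ with
$\omega(v)=e$. Let $\gamma$ be a maximal integral curve of the lift of $v$ to
$\tX\setminus p^{-1}(Z)$. Then
\[
h(\gamma(t))=h(\gamma(0))+te .
\]

Suppose that the domain of $\gamma$ has a finite endpoint $\tau$. As
$t\to\tau$, the maximal integral curve $p\circ\gamma$ of $v$ eventually stays
outside any given compact subset of $X\setminus Z$. Since $X$ is compact, it
eventually stays inside any given neighborhood of $Z$. It follows that
$(h-g\circ p)(\gamma(t))$ is eventually defined and constant, and that
$g(p(\gamma(t)))\to0$. Taking the limit, we find
$h(\gamma(0))+\tau e\in\Sigma$.

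Consequently, an integral curve through a point of $h^{-1}(J)$ exists, in both
directions, for as long as $h(\gamma(0))+te$ lies in $J$. The flow therefore
gives a homeomorphism $h^{-1}(z_0)\times[0,t_1)\cong h^{-1}(J)$. This product
is $c$-acyclic by (C3), applied to its first projection.
\end{proof}

\begin{prop}\label{prop_half}
For every closed real affine half-space $\Pi\subset V$, the space
$\tf^{-1}(\Pi)$ is $c$-acyclic.
\end{prop}

\begin{proof}
Choose $\ell$ and $a$ with $\Pi=\{\re\ell\leq a\}$, so that
$\tf^{-1}(\Pi)=W_a=\{\re h\leq a\}$. Let $a'>a$ be given by Lemma
\ref{lem_dies}, and let $\Sigma$ be given by Lemma \ref{lem_flow}. Choose
$\epsilon\in\R$ such that
\[
\lambda\colon\C\to\R,\qquad \lambda(z)=\im z+\epsilon\re z,
\]
is injective on $\Sigma$. This is possible because each pair of distinct
points of $\Sigma$ excludes at most one value of $\epsilon$. For $t\in\R$ and
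$I\subset\R$, put
\[
W_t(I)=\{x\in\tX : \re h(x)\leq t,\ \lambda(h(x))\in I\}.
\]
For a single point $b\in\R$, the slice $W_t(b)$ is the preimage under $h$ of a
closed ray in the line $\lambda^{-1}(b)$.

By (C3), applied to $\lambda\circ h\colon W_a\to\R$, it is enough to show that
each slice $W_a(b)$ is $c$-acyclic. If the corresponding ray misses $\Sigma$,
this is Lemma \ref{lem_flow}. Assume then that the ray meets $\Sigma$. By the
choice of $\lambda$, the rest of the line $\lambda^{-1}(b)$ misses $\Sigma$.
We extend an arbitrary class $\alpha\in H_c^k(W_a(b))$ to $W_{a'}$ in three
steps.

First, $W_{a'}(b)\setminus W_a(b)$ is the preimage of a half-open segment that
misses $\Sigma$. It is $c$-acyclic by Lemma \ref{lem_flow}, so $\alpha$
extends to $W_{a'}(b)$ by (C1).

Next, by (C2), it extends further to $W_{a'}([b_1,b_2])$ for some $b_1<b<b_2$.
After shrinking the interval, we may assume that $b_1$ and $b_2$ lie outside
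the countable set $\lambda(\Sigma)$.

Finally, $W_{a'}(b_1)$ and $W_{a'}(b_2)$ are then $c$-acyclic by Lemma
\ref{lem_flow}. By (C1), our class comes from a compactly supported class on
$W_{a'}((b_1,b_2))$. This set is open in $W_{a'}$ and contains $W_a(b)$, so
extension by zero gives a class in $H_c^k(W_{a'})$ that restricts to $\alpha$.

The restriction from $W_{a'}$ to $W_a(b)$ factors through $W_a$. Hence
$\alpha=0$ by the choice of $a'$.
\end{proof}

\section{Perverse sheaves on aspherical manifolds}\label{sec_perverse}

In this section we prepare the proof of Theorem \ref{thm_main}(1). Nothing
here is needed for abelian varieties. Let $Y$ be a projective manifold of
dimension $d$. Perverse sheaves and local systems have complex coefficients,
and local systems have finite rank. We use three classical theorems.

\begin{thm}[{\cite[Th\'eor\`eme 6.2.5]{BBD}}]\label{thm_BBD}
For a morphism $f\colon X\to Y$ of projective manifolds, $Rf_*\C_X$ is a
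finite direct sum of shifts of simple perverse sheaves.
\end{thm}

\begin{thm}[{\cite{Ka}, \cite[Corollary 5.2.24]{Di}}]\label{thm_index}
The characteristic cycle of a nonzero perverse sheaf $\sP$ on $Y$ is a
nonempty sum, with positive multiplicities, of $d$-dimensional conic
subvarieties of $T^*Y$. Its intersection number with the zero section is
$\chi(Y,\sP)$.
\end{thm}

\begin{thm}[{\cite[Theorem II]{FL}}]\label{thm_FL}
In an ample vector bundle of rank $r$ on $Y$, every $r$-dimensional conic
subvariety has positive intersection number with the zero section.
\end{thm}

We also use two basic facts about a perverse sheaf $\sP$ and a local system
$L$ on $Y$; see \cite[Section 4]{BBD} or \cite[Section 5.2]{Di}.
\begin{itemize}
\item[(P1)] The complex $\sP\otimes L$ is perverse. Moreover, $\sH^j(\sP)=0$
for $j<-d$, and $H^k(Y,\sP)=0$ for $k>d$.
\item[(P2)] The complex $L[d]$ is perverse, and each of its simple quotients
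is a shifted local system.
\end{itemize}

The next statement combines Propositions 3.3 and 5.2 of \cite{LMW}. As there,
the proof compares two bounds on a cohomological degree.

\begin{prop}\label{prop_simple}
Let $Y$ be aspherical with ample cotangent bundle, and let $\sP$ be a simple
perverse sheaf on $Y$ such that $H^*(\tY,\pi^*\sP)$ is finite dimensional.
Then $\sP$ is a shifted local system.
\end{prop}

\begin{proof}
The group $\pi_1(Y)$ acts on $H^j(\tY,\pi^*\sP)$; let $M^j$ be the associated
local system on $Y$. Since $Y$ is aspherical, the cohomology of $\pi_1(Y)$ is
that of $Y$. So for every local system $L$, the Cartan-Leray spectral sequence
of the covering $\pi$ (see \cite[Chapitre V]{Gr}) reads
\[
E_2^{i,j}=H^i(Y,M^j\otimes L)\ \Longrightarrow\ H^{i+j}(Y,\sP\otimes L).
\]
Theorems \ref{thm_index} and \ref{thm_FL} give $\chi(Y,\sP)>0$. Taking
$L=\C_Y$, we see that some $M^j$ is nonzero. Let $r$ be the largest such $j$.
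By (P1), we have $r\geq-d$.

Now take $L=(M^r)^\vee$. The term $E_2^{2d,r}$ is Poincar\'e dual to the space
of endomorphisms of $M^r$, so it is nonzero. It survives to $E_\infty$,
because $E_2^{i,j}=0$ for $i>2d$ and for $j>r$. Thus
$H^{2d+r}(Y,\sP\otimes L)\neq0$, and (P1) gives $2d+r\leq d$. Therefore
$r=-d$.

It follows that $\Gamma(\tY,\pi^*\sH^{-d}(\sP))=H^{-d}(\tY,\pi^*\sP)$ is
nonzero. Evaluation of sections is $\pi_1(Y)$-equivariant, so it descends to a
nonzero map $M^{-d}\to\sH^{-d}(\sP)$. As $\sP$ has no cohomology sheaves in
lower degrees, this is a nonzero morphism $M^{-d}[d]\to\sP$ of perverse
sheaves. It is surjective since $\sP$ is simple, and (P2) applies.
\end{proof}

\section{Answers to the rational and integral questions}\label{sec_answers}

In this section we complete the proof of Theorem \ref{thm_main}, beginning
with the rational statement.

\begin{thm}\label{thm_rational}
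Let $f\colon X\to Y$ be a morphism of projective manifolds, where $Y$ is
aspherical with ample cotangent bundle. If $H_*(\tX,\Q)$ is finite
dimensional, then $f$ is a $\Q$-homology fiber bundle.
\end{thm}

\begin{proof}
Write $Rf_*\C_X\cong\bigoplus_i\sP_i[n_i]$ as in Theorem \ref{thm_BBD}. Since
$\pi$ is a local homeomorphism, $\pi^*Rf_*\C_X\cong R\tf_*\C_{\tX}$. Hence
each $H^*(\tY,\pi^*\sP_i)$ is, up to a shift, a direct summand of the finite
dimensional space $H^*(\tX,\C)$. By Proposition \ref{prop_simple}, all the
sheaves $R^kf_*\C_X$ are local systems. For a coordinate ball $U\subset Y$ and
$y\in U$, the Leray spectral sequence and proper base change now show that the
restriction $H^*(f^{-1}(U),\C)\to H^*(f^{-1}(y),\C)$ is bijective. Thus
$f^{-1}(y)\subset f^{-1}(U)$ induces an isomorphism on rational homology.
\end{proof}

We turn to the integral statement. As with the proof in \cite{LMW},
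projectivity of the torus plays no role.

\begin{thm}\label{thm_integral}
Let $f\colon X\to Y=V/\Lambda$ be a holomorphic map from a compact complex
manifold to a compact complex torus, and assume that $H_*(\tX)$ is finitely
generated. Then $H_*(\tf^{-1}(y))\to H_*(\tX)$ is bijective for every
$y\in V$, and $f$ is a $\Z$-homology fiber bundle.
\end{thm}

\begin{proof}
We may assume that $V\neq0$. Choose a real inner product on $V$, with unit
sphere $S$. Let $B\subset V$ be any open ball, say with center $y_0$ and
radius $\rho>0$, and consider the closed subset
\[
I=\bigl\{(x,e)\in\tX\times S : \langle\tf(x)-y_0,e\rangle\geq\rho\bigr\}
\]
of $\tX\times S$. The fibers of $I\to S$ are preimages of closed half-spaces,
so $I$ is $c$-acyclic by Proposition \ref{prop_half} and (C3). The projection
$I\to\tX$ is proper with image $\tX\setminus\tf^{-1}(B)$, and each nonempty
fiber is a point or a closed spherical cap smaller than a hemisphere. By (C3)
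again, $\tX\setminus\tf^{-1}(B)$ is $c$-acyclic. Now (C1) and (C5) show that
the inclusion induces an isomorphism
\begin{equation}\label{eq_ball}
H_*(\tf^{-1}(B))\xrightarrow{\ \sim\ }H_*(\tX)
\qquad\text{for every open ball } B\subset V .
\end{equation}

Let $y\in V$. The compact analytic set $\tf^{-1}(y)$ is a subcomplex of some
triangulation of $\tX$ (see \cite{Lo}), so it is a deformation retract of an
open neighborhood $U$. Since $\tf$ is proper, there is an open ball $B'\ni y$
with $\tf^{-1}(B')\subset U$. In the sequence
\[
H_*(\tf^{-1}(y))\to H_*(\tf^{-1}(B'))\to H_*(U)\to H_*(\tX),
\]
the first two arrows compose to an isomorphism, and so do the last two, by
\eqref{eq_ball}. The middle arrow is therefore both surjective and injective,
and all three are isomorphisms. This proves the first assertion.

Together with \eqref{eq_ball}, it shows that
$H_*(\tf^{-1}(y))\to H_*(\tf^{-1}(B))$ is bijective for every open ball $B$
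and every $y\in B$. If $B$ is small enough to embed in $Y$, then $p$
identifies $\tf^{-1}(B)$ with $f^{-1}(\pi(B))$, fiber by fiber. The sets
$\pi(B)$ form the required open cover of $Y$.
\end{proof}

A finite CW complex has finitely generated homology, so Theorems
\ref{thm_rational} and \ref{thm_integral} imply Theorem \ref{thm_main}.

\begin{remark}
In the proof of \eqref{eq_ball}, the complex structure enters only through
Lemma \ref{lem_flow}. It cannot be dispensed with. A smooth map $S^1\to S^1$
of degree one with two folds has $\tX=\R$, but its fibers do not all have the
same number of points.
\end{remark}

The Albanese map of a projective manifold $X$ identifies
$H_1(X)/\mathrm{torsion}$ with the lattice of the Albanese variety. So we also
recover the following application.

\begin{cor}[{\cite[Corollary 1.7]{LMW}}]
If the maximal free abelian cover of a projective manifold has finitely
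generated integral homology, then its Albanese map is a $\Z$-homology fiber
bundle.
\end{cor}

\end{document}
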